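\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill $\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tP}{\widetilde{\mathcal{P}}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\vth}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A short proof of the existence of minimal supersolutions for BSDEs with singular terminal condition}
\author{Claude}
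\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kruse and Popier showed that a backward stochastic differential equation with jumps and monotone driver, in a general filtration, has a minimal supersolution when its terminal value may be infinite. We give a short proof of this theorem, under slightly weaker assumptions. The a priori bound and the convergence of the truncated solutions both come from one inequality for non negative submartingales, applied on short time intervals. No linearization, stochastic exponential or It\^o formula for $|y|^\ell$ with $\ell<2$ is needed. An example shows that the jump integrand must in general be measured by its quadratic variation, as in later statements of the theorem.
\end{abstract}

\section*{Introduction}

The subject of this note is the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:bsde}
dY_t=-f(t,Y_t,\psi_t)\,dt+\int_\cZ\psi_t(z)\,\tpi(dz,dt)+dM_t
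\end{equation}
on an interval $[0,T]$, when the terminal value $\xi$ is {\it singular}, that is, allowed to equal $+\infty$. Here $\tpi$ is a compensated Poisson random measure, the filtration is general, and $M$ is a local martingale orthogonal to $\tpi$. A {\it supersolution} solves \eqref{eq:bsde} before time $T$ and satisfies $\liminf_{t\uparrow T}Y_t\ge\xi$. Kruse and Popier \cite[Theorem 1]{KP} proved that a smallest one exists for drivers which are monotone in $y$ and decrease superlinearly as $y\to+\infty$.

We give a shorter proof of their result (Theorem \ref{thm:main} below). As they do, we truncate the data at level $n$ and let $n$ tend to infinity in the corresponding solutions $Y^n$. The simplification comes from the following observation. The differences $Y^n-Y^m$, $n\ge m$, are non negative processes whose drift is bounded on one side. So is a suitably weighted majorant of $Y^n$. Adding the integral of the bound turns such a process into a non negative submartingale, and both parts of its Doob--Meyer decomposition are then controlled by its terminal value (Lemma \ref{lem:key}). The only result on BSDEs that we quote is the solvability of the equation for square integrable data \cite{KP16}, which is also the starting point of \cite{KP}.

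Singular terminal values were introduced by Popier \cite{P06} for a power driver in a Brownian filtration. Ankirchner, Jeanblanc and Kruse \cite{AJK} allowed random coefficients and made the link with optimal liquidation; see \cite{AKPP,FRSX} for recent matrix-valued versions. The later accounts of the general theorem that we know, \cite{P16} and \cite{APS}, rely on the proof in \cite{KP}. Our argument departs from that proof at each of its three steps.
\begin{itemize}
\item {\it A priori estimate.} In \cite{KP} one solves an auxiliary BSDE on $[0,T-\eps]$, bounds its solution by means of a Dol\'eans-Dade exponential, estimates the moments of this exponential and lets $\eps\to0$. Here we combine Lemma \ref{lem:key} with Young's inequality. As a by-product, the moment condition \textbf{A7} can be weakened, and it can be dropped for square integrable coefficients.
\item {\it Convergence.} This is the longest step in \cite{KP}. It rests on an It\^o formula for $|y|^\ell$, $1<\ell\le2$, and takes five lemmas. For $\ell<2$ the computation follows \cite[Proposition 3]{KP16}, which was later corrected in \cite{KP17} by a longer argument and under a stronger Lipschitz condition. Here we apply Lemma \ref{lem:key} a second time.
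\item {\it Minimality.} In \cite{KP} this requires a further linearization. Here it is a special case of the comparison lemma that orders the truncated solutions.
\end{itemize}

The ingredients are not new. The truncation scheme goes back to \cite{P06}, and the use of the weight $(T-t)^p$ together with Young's inequality to \cite{AJK,KP}. The bound on the increasing part of a submartingale is the Garsia--Neveu inequality \cite[Chapter VI]{DM}. Estimates of this kind were applied to BSDEs in general filtrations by Bouchard, Possama\"i, Tan and Zhou \cite{BPTZ}; see also \cite{PZ,KRS}. Absorbing the dependence on the martingale part on short intervals is a standard device, used for instance in \cite{LLQ}. Comparison through the squared positive part is classical, and appears for L\'evy jumps in \cite{GS,KS}. Lemma \ref{lem:mart} is a variant of the lower Bichteler--Jacod inequality \cite{Dir,MR}, which serves a similar purpose in \cite{KP17}. Our proof of it is in the spirit of L\'epingle's inequality \cite{Lep}.

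One point of the statement needs care. Definition 1 in \cite{KP} asks for an $L^\rho(\Pb\otimes dt\otimes\mu)$ bound on $\psi$, where $\mu$ is the jump intensity, whereas \cite{P16,APS} restate the theorem with a bound on the quadratic variation. We prove the latter form in all cases. We also prove the former when $\mu$ is finite or when the exponent $\ell$ in \textbf{A6} is at least $2$. In the remaining case the former can fail.

Section \ref{sect:main} contains the setting, the theorem and its proof, except for one martingale estimate which is proved in the Appendix. The counterexample is given in Section \ref{sect:example}. The results of \cite{KP} on random terminal times and on the control problem are not considered here.

\section{Minimal supersolutions for the singular BSDE}\label{sect:main}

\subsection{Setting and notation}

Fix $T>0$ and a probability space $(\Omega,\F,\Pb)$ with a complete, right continuous and quasi-left continuous filtration $\bF=(\F_t)_{t\ge0}$. The last property is used only through the fact that martingales do not jump at time $T$. Let $\pi$ be an $\bF$-Poisson random measure on $\cZ\subset\R^d\setminus\{0\}$ with compensator $\nu(dz,dt)=\mu(dz)dt$, where $\int_\cZ(1\wedge|z|^2)\mu(dz)<\infty$, and let $\tpi=\pi-\nu$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $L^r_\mu$ for $L^r(\cZ,\mu)$. The space $\bS^r(0,t)$ consists of the c\`adl\`ag adapted processes $X$ with $\sup_{[0,t]}|X|\in L^r(\Omega)$. Local martingales are taken c\`adl\`ag.

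Let $\cP$ be the predictable $\sigma$-field and $\tP=\cP\otimes\mathcal B(\cZ)$. A $\tP$-measurable function $\psi$ belongs to $G_{loc}(\pi)$ if $\int_0^t\int_\cZ(|\psi|^2\wedge|\psi|)\,d\nu<\infty$ a.s.\ for every $t$. Denote by $\E_\pi[\,\cdot\,|\tP]$ the conditional expectation under the $\sigma$-finite measure $\Pb(d\omega)\pi(\omega;dz,dt)$. A local martingale $M$ belongs to $\cM^\perp$ if $\E_\pi[\Delta M|\tP]=0$.

Besides the inequalities of Doob and Burkholder--Davis--Gundy (BDG), we use two facts from stochastic calculus. First, by \cite[Theorem III.4.20]{JS}, every local martingale $N$ can be written uniquely as
$$N=\int_0^\cdot\!\int_\cZ\psi\,d\tpi+M,\qquad\psi\in G_{loc}(\pi),\quad M\in\cM^\perp,$$
and $\psi=\E_\pi[\Delta N|\tP]$. We call $\psi$ the {\it integrand} of $N$. If $F_s(x)\ge0$ is $\cP\otimes\mathcal B(\R)$-measurable and convex in $x$, with $F_s(0)=0$, the conditional Jensen inequality gives
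\begin{equation}\label{eq:jensen}
\E\iint F_s(\psi_s(z))\,\nu(dz,ds)=\E\iint F_s(\psi_s(z))\,\pi(dz,ds)\le\E\sum_sF_s(\Delta N_s).
\end{equation}
Second, let $\varphi$ be convex with left derivative $\varphi'$, and put $R(x,v)=\varphi(x+v)-\varphi(x)-\varphi'(x)v\ge0$. By \cite[Theorem IV.66]{Pro}, every semimartingale $D$ satisfies, for $s\le t$,
\begin{equation}\label{eq:convex}
\varphi(D_t)-\varphi(D_s)\ge\int_s^t\varphi'(D_{u-})\,dD_u+\sum_{s<u\le t}R(D_{u-},\Delta D_u).
\end{equation}

If $dX_t=-\beta_t\,dt+dN_t$ on some interval, where $\beta$ is progressively measurable and $N$ is a local martingale vanishing at the left endpoint, we call $\beta$ the {\it drift} and $N$ the {\it martingale part} of $X$. Note the sign, chosen so that the drift of a solution of \eqref{eq:bsde} is $f(t,Y_t,\psi_t)$.

\subsection{Assumptions and main result}

Let $\xi$ be $\F_T$-measurable with values in $(-\infty,+\infty]$. By a {\it triple} we mean $(Y,\psi,M)$ such that, on each interval $[0,t]$ with $t<T$, $Y$ is c\`adl\`ag and adapted, $\psi\in G_{loc}(\pi)$ and $M\in\cM^\perp$.

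\begin{Def}[Supersolution]\label{def:super}
A triple $(Y,\psi,M)$ is a supersolution of \eqref{eq:bsde} with singular terminal condition $\xi$ when it has the following properties.
\begin{enumerate}
\item For some $\rho>1$ and every $t<T$,
$$\E\bigg[\sup_{[0,t]}|Y|^\rho+\Big(\int_0^t\!\int_\cZ\psi^2\,d\pi\Big)^{\rho/2}+[M]_t^{\rho/2}\bigg]<\infty.$$
\item $Y\ge\bar Y$ on $[0,T)$ for some $\bar Y\in\bS^2(0,T)$.
\item Equation \eqref{eq:bsde} holds on $[0,t]$ for every $t<T$.
\item $\liminf_{t\uparrow T}Y_t\ge\xi$ a.s.
\end{enumerate}
It is minimal when $Y\le Y'$ on $[0,T)$ for every supersolution $(Y',\psi',M')$.
\end{Def}
In \cite[Definition 1]{KP}, the requirement on $\psi$ in Property 1 is instead
\begin{equation}\label{eq:printed}
\E\int_0^t\!\int_\cZ|\psi_s(z)|^\rho\,\mu(dz)\,ds<\infty,\qquad t<T.
\end{equation}

The driver $f:\Omega\times[0,T]\times\R\times L^2_\mu\to\R$ is jointly measurable, and progressively measurable in $(\omega,t)$. With $f^0_t=f(t,0,0)$, the hypotheses of \cite{KP} are as follows.
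\begin{description}
\item[A1.] $f$ is continuous in $y$, and $(f(t,y,\psi)-f(t,y',\psi))(y-y')\le\chi(y-y')^2$ for a constant $\chi$.
\item[A2.] There is $\vth\in L^2_\mu$ such that, for all $(y,\psi,\phi)$,
$$f(t,y,\psi)-f(t,y,\phi)\le\int_\cZ(\psi-\phi)(z)\,\kappa_t(z)\,\mu(dz)$$
for some progressively measurable $\kappa=\kappa^{y,\psi,\phi}$ with $\kappa\ge-1$ and $|\kappa|\le\vth$.
\item[A3.] $\E\int_0^T\sup_{|y|\le n}|f(t,y,0)-f^0_t|\,dt<\infty$ for all $n$.
\item[A4.] $\E\big[(\xi^-)^2+\int_0^T((f^0_t)^-)^2dt\big]<\infty$.
\item[A5.] For some conjugate exponents $p,q>1$ and some positive progressively measurable process $\eta$,
$$f(t,y,\psi)\le f(t,0,\psi)-(p-1)\eta_t^{1-q}y^q,\qquad y\ge0.$$
\item[A6.] $\E\int_0^T\big(\eta_t+(T-t)^p(f^0_t)^+\big)^\ell dt<\infty$ for some $\ell>1$.
\item[A7.] $\vth\in L^k_\mu$ for some $k>\max(2,\ell/(\ell-1))$.
\end{description}

\noindent\textbf{Assumptions (A).} This name refers to the whole list \textbf{A1}--\textbf{A7}.\hfill$\diamond$

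\medskip
From now on
$$r=\ell\wedge2,\qquad r'=\frac r{r-1}=\max\Big(2,\frac\ell{\ell-1}\Big),\qquad|\psi|_\vth=\int_\cZ\vth|\psi|\,d\mu.$$

\begin{Remark}[on A1]
As in \cite{KP}, we may and do take $\chi=0$, so that $f$ is non increasing in $y$. Indeed, if $\chi>0$, the change of unknown $Y_t\mapsto e^{\chi t}Y_t$ preserves Properties 1--4 and \eqref{eq:printed}, with terminal value $e^{\chi T}\xi$ and driver $e^{\chi t}f(t,e^{-\chi t}y,e^{-\chi t}\psi)-\chi y$. This driver satisfies the hypotheses with $(0,\vth,e^{\chi t}\eta_t)$ in place of $(\chi,\vth,\eta_t)$.
\end{Remark}

\begin{Remark}[on A2]
We use \emph{\textbf{A2}} only through its consequence
\begin{equation}\label{eq:A2}
f(t,y,\psi)-f(t,y,\phi)\le\int_\cZ\big[\vth\,(\psi-\phi)^++(\vth\wedge1)(\psi-\phi)^-\big]d\mu\le|\psi-\phi|_\vth.
\end{equation}
When $\ell<2$ the integrand of a solution need not take its values in $L^2_\mu$, so $f$ must be defined on a larger space. Since $L^2_\mu$ is dense in $\{\psi:|\psi|_\vth<\infty\}$ for the seminorm $|\cdot|_\vth$, there is exactly one extension of $f$ to this space which satisfies \eqref{eq:A2}. It is obtained as a limit which is uniform in $(\omega,t,y)$, so it inherits \emph{\textbf{A1}} and \emph{\textbf{A5}}. We still denote it by $f$.
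\end{Remark}

\begin{Remark}[on A7]
We need only $\vth\in L^{r'}_\mu$. This follows from \emph{\textbf{A2}} and \emph{\textbf{A7}} because $2\le r'<k$, and from \emph{\textbf{A2}} alone if $\ell\ge2$.
\end{Remark}

\begin{Thm}\label{thm:main}
Suppose that \emph{\textbf{A1}}--\emph{\textbf{A6}} hold and that $\vth\in L^{r'}_\mu$, as is the case under Assumptions \emph{\textbf{(A)}}. Then \eqref{eq:bsde} has a minimal supersolution $(Y,\psi,M)$ with singular terminal condition $\xi$. It has Property 1 with $\rho=r$, and $Y\le Y'$ for every triple $(Y',\psi',M')$ with Properties 2--4. If $\ell\ge2$ or $\mu(\cZ)<\infty$, it also satisfies \eqref{eq:printed} with $\rho=r$.
\end{Thm}

The theorem is the conjunction of Propositions \ref{prop:limit} and \ref{prop:min}. Its hypotheses are in force for the rest of this section.

\subsection{Construction of the minimal supersolution}

We begin with a comparison principle which requires no integrability of the martingale parts.

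\begin{Lemma}\label{lem:comp}
Let the triples $(Y,\psi,M)$ and $(Y',\psi',M')$ solve \eqref{eq:bsde} on $[0,T)$ with drivers $f-f^0+\gamma$ and $f-f^0+\gamma'$, where $\gamma\le\gamma'$ are progressively measurable processes. Put $D=Y-Y'$. If $\sup_{t<T}D_t^+\in L^2(\Omega)$ and $\limsup_{t\uparrow T}D_t\le0$, then $D\le0$ on $[0,T)$.
\end{Lemma}
\begin{proof}
Let $\beta$ be the drift of $D$ and $N$ its martingale part, whose integrand is $\phi=\psi-\psi'$. Take $\varphi(x)=(x^+)^2$. For $x>0$ and $\kappa\ge-1$, bounding $\varphi(x+v)$ from below by the tangent of $\varphi$ at $(1+\kappa)x\ge0$ gives
$$2x\kappa v\le R(x,v)+\kappa^2x^2.$$
On $\{D_u>0\}$, \textbf{A1} and \eqref{eq:A2} yield $\beta_u\le\int_\cZ\kappa\phi_u\,d\mu$, where $\kappa=\vth$ on $\{\phi_u\ge0\}$ and $\kappa=-(\vth\wedge1)$ elsewhere. On $\{D_u\le0\}$ we have $\varphi'(D_u)=0$. In both cases, with $K=\|\vth\|^2_{L^2_\mu}$,
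\begin{equation}\label{eq:driftcomp}
\varphi'(D_u)\beta_u\le\int_\cZ R(D_u,\phi_u(z))\,\mu(dz)+K\varphi(D_u).
\end{equation}

Fix $s<t<T$. Let $\sigma$ be a stopping time with values in $[s,t]$ such that $\int_s^{\cdot\wedge\sigma}\varphi'(D_{u-})dN_u$ is a martingale and $\int_s^\sigma|\varphi'(D_u)\beta_u|du$ is bounded. By \eqref{eq:convex} and \eqref{eq:jensen},
$$\E\varphi(D_s)+\E\int_s^\sigma\!\int_\cZ R(D_{u-},\phi_u(z))\,\mu(dz)du\le\E\varphi(D_\sigma)+\E\int_s^\sigma\varphi'(D_u)\beta_u\,du<\infty.$$
We insert \eqref{eq:driftcomp} and cancel the finite term containing $R$, which leaves
$$\E\varphi(D_s)\le\E\varphi(D_\sigma)+K\int_s^T\E\varphi(D_u)\,du.$$
Choose $\sigma$ along a localizing sequence, so that $\Pb(\sigma=t)\to1$, and then let $t\uparrow T$. The first term on the right vanishes by dominated convergence. Gronwall's lemma gives $\E\varphi(D_s)=0$ for all $s<T$.
\end{proof}

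We quote the following result \cite[Theorem 1]{KP16}, in the form in which it is used in \cite{KP}. It concerns square integrable data and is not affected by the correction \cite{KP17}.
\begin{quote}
{\it Under \emph{\textbf{A1}}--\emph{\textbf{A3}}, let $\zeta\in L^2(\Omega)$ be $\F_T$-measurable and let $\gamma\in L^2((0,T)\times\Omega)$ be progressively measurable. Then \eqref{eq:bsde} with driver $f-f^0+\gamma$ and with $Y_T=\zeta$ has a unique solution on $[0,T]$ such that $Y\in\bS^2(0,T)$ and the martingale part is square integrable.}
\end{quote}
For each integer $n\ge0$, we apply it to two sets of data $(\zeta,\gamma)$, the first being admissible by \textbf{A4}:
$$Y^n\ \text{ corresponds to }\ (\xi\wedge n,\ f^0\wedge n),\qquad U^n\ \text{ corresponds to }\ (n,\ (f^0)^+\wedge n).$$
We denote by $N^n$ the martingale part of $Y^n$ and by $\psi^n$ its integrand. The drift of $Y^n$ is $f(t,Y^n_t,\psi^n_t)-(f^0_t-n)^+$.

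\begin{Prop}\label{prop:trunc}
We have $\lim_{t\uparrow T}Y^n_t=\xi\wedge n$. Moreover $Y^n\le Y^{n+1}$ and $(Y^n)^+\le U^n$.
\end{Prop}
\begin{proof}
Martingales do not jump at $T$, so all these solutions are continuous at $T$. The inequalities then follow from Lemma \ref{lem:comp}, since the zero process corresponds to the data $(0,0)$.
\end{proof}

The next lemma is the core of the proof.

\begin{Lemma}\label{lem:key}
There are constants $h\in(0,T]$ and $C$, depending only on $r$, $\vth$ and $T$, with the following property. Let $[a,b]\subset[0,T]$ with $b-a\le h$. Let $X\ge0$ be an adapted process on $[a,b]$ with drift $\beta$ and square integrable martingale part $N$, whose integrand is $\psi$. If $\beta_s\le g_s+|\psi_s|_\vth$ for a progressively measurable $g\ge0$, then
$$\Big\|\sup_{[a,b]}X\Big\|_r+\big\|[N]_b^{1/2}\big\|_r\le C\,\Big\|X_b+\int_a^bg_s\,ds\Big\|_r.$$
\end{Lemma}
\begin{proof}
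We may assume that the right-hand side is finite. Put $W=[N]_b^{1/2}$, which lies in $L^2(\Omega)\subset L^r(\Omega)$, and
$$S_t=X_t+\int_a^t(g_s+|\psi_s|_\vth)\,ds,\qquad A_t=X_a+\int_a^t(g_s+|\psi_s|_\vth-\beta_s)\,ds.$$
Then $0\le X\le S=A+N$, and $A$ is non negative, continuous and non decreasing. By Lemma \ref{lem:mart}(i) in the Appendix,
\begin{equation}\label{eq:Sb}
\|S_b\|_r\le\Big\|X_b+\int_a^bg_s\,ds\Big\|_r+C_0h^{1/r'}\|W\|_r<\infty.
\end{equation}
In particular $A_b=S_b-N_b\in L^r(\Omega)$. Integration by parts gives
$$S_bA_b^{r-1}=A_a^r+\int_a^bS_{s-}\,d(A_s^{r-1})+\int_a^bA_s^{r-1}(dA_s+dN_s)\ge\frac{A_b^r}r+\int_a^bA_s^{r-1}dN_s.$$
The last integral has mean zero, because the square root of its bracket is at most $A_b^{r-1}W\in L^1(\Omega)$. H\"older's inequality now yields the Garsia--Neveu bound $\|A_b\|_r\le r\|S_b\|_r$, whence $\|N_b\|_r\le(r+1)\|S_b\|_r$. Since $X\le A_b+\sup|N|$, the Doob and BDG inequalities give
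$$\Big\|\sup_{[a,b]}X\Big\|_r+\|W\|_r\le c_r\|S_b\|_r$$
with $c_r$ depending only on $r$. Insert \eqref{eq:Sb} and choose $h$ so that $c_rC_0h^{1/r'}\le1/2$. The claim follows with $C=2c_r$.
\end{proof}

Its first application is a bound which does not depend on $n$.

\begin{Prop}\label{prop:bound}
There is a constant $C_1$ such that for all $n$ and all $t<T$, a.s.
\begin{equation}\label{eq:bound}
Y^n_t\le\frac{C_1}{(T-t)^p}\,\E\bigg[\Big(\int_t^T\big(\eta_s+(T-s)^p(f^0_s)^+\big)ds\Big)^r\,\bigg|\,\F_t\bigg]^{1/r}.
\end{equation}
The right-hand side belongs to $L^r(\Omega)$.
\end{Prop}
\begin{proof}
Put $g_s=\eta_s+(T-s)^p(f^0_s)^+$ and $b=(t+h)\wedge T$. On $[t,b]$ consider $X_s=(b-s)^pU^n_s\ge0$, and let $\phi$ be the integrand of its martingale part. By \textbf{A5} and \eqref{eq:A2}, the drift of $X$ is at most
$$p(b-s)^{p-1}U^n_s-(p-1)\eta_s^{1-q}(b-s)^p(U^n_s)^q+(b-s)^p(f^0_s)^++|\phi_s|_\vth\ \le\ g_s+|\phi_s|_\vth.$$
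Here we used Young's inequality $py\le\eta_s+(p-1)\eta_s^{1-q}y^q$ with $y=(b-s)^{p-1}U^n_s$, and $(p-1)q=p$. For $H\in\F_t$ we apply Lemma \ref{lem:key} to $\ind_HX$ and $\ind_Hg$. As $X_b=0$, we get
$$\E\big[\ind_HX_t^r\big]\le C^r\,\E\Big[\ind_H\Big(\int_t^Tg_s\,ds\Big)^r\Big].$$
Since $H$ is arbitrary, $Y^n_t\le U^n_t$ and $b-t\ge(T-t)h/T$, this proves \eqref{eq:bound} with $C_1=C(T/h)^p$. The last assertion follows from \textbf{A6}.
\end{proof}

Its second application is the passage to the limit.

\begin{Prop}\label{prop:limit}
The increasing limit $Y=\lim_nY^n$ is the first component of a supersolution $(Y,\psi,M)$ with $\rho=r$, and $Y^n\to Y$ in $\bS^r(0,t)$ for every $t<T$. If $\ell\ge2$ or $\mu(\cZ)<\infty$, then \eqref{eq:printed} holds with $\rho=r$.
\end{Prop}
\begin{proof}
Let $n\ge m$. The process $Y^n-Y^m$ is non negative. By \textbf{A1} and \eqref{eq:A2}, its drift is at most $(f^0_s-m)^++|\psi^n_s-\psi^m_s|_\vth$. So Lemma \ref{lem:key} applies to it on any interval $[a,b]\subset[0,T)$ of length at most $h$, with a right-hand side not larger than
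$$C\,\Big\|Y_b-Y^m_b+\int_a^b(f^0_s-m)^+ds\Big\|_r.$$
This tends to $0$ as $m\to\infty$ by dominated convergence. Indeed $Y_b-Y^0_b\in L^r(\Omega)$ by Proposition \ref{prop:bound}, and $\int_0^b(f^0_s)^+ds\in L^r(\Omega)$ by \textbf{A6}.

Each interval $[0,t]$ with $t<T$ is a finite union of such intervals. Hence, by the BDG inequality, both $(Y^n)$ and $(N^n)$ are Cauchy sequences in $\bS^r(0,t)$. So $Y^n\to Y$ and $N^n\to N$ in this space, for a martingale $N$ on $[0,T)$. Write $N=\iint\psi\,d\tpi+M$. Lemma \ref{lem:mart}(ii) and the inequality $[M]^{1/2}\le[N]^{1/2}+(\iint\psi^2d\pi)^{1/2}$ give Property 1. Lemma \ref{lem:mart}(iii) gives the assertion on \eqref{eq:printed}.

For Property 3 it remains to pass to the limit in the drift. By Lemma \ref{lem:mart}(i), $\int_0^t|\psi_s|_\vth ds<\infty$ a.s. The drift of $Y^n$ differs from $f(s,Y_s,\psi_s)$ by at most
$$(f^0_s-n)^++|\psi^n_s-\psi_s|_\vth+|f(s,Y^n_s,\psi_s)-f(s,Y_s,\psi_s)|.$$
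The integral over $[0,t]$ of each term tends to $0$ in probability. For the first term this was seen above. For the second, apply Lemma \ref{lem:mart}(i) to $N^n-N$. The third tends to $0$ pointwise by \textbf{A1}, and it is dominated by
$$2|\psi_s|_\vth+2\sup_{|y|\le J}|f(s,y,0)-f^0_s|,\qquad J=\sup_{[0,t]}\big(|Y^0|+|Y|\big)<\infty,$$
which is a.s.\ integrable on $[0,t]$ by \textbf{A3}.

Property 2 holds with $\bar Y=Y^0$. Finally $\liminf_{t\uparrow T}Y_t\ge\lim_{t\uparrow T}Y^n_t=\xi\wedge n$ for every $n$, which gives Property 4.
\end{proof}

\begin{Prop}\label{prop:min}
If a triple $(Y',\psi',M')$ has Properties 2--4, then $Y\le Y'$ on $[0,T)$.
\end{Prop}
\begin{proof}
By Property 2, $\sup_{t<T}(Y^n_t-Y'_t)^+\in L^2(\Omega)$. By Property 4, $\limsup_{t\uparrow T}(Y^n_t-Y'_t)\le\xi\wedge n-\xi\le0$. Lemma \ref{lem:comp} with $\gamma=f^0\wedge n$ and $\gamma'=f^0$ gives $Y^n\le Y'$, and we let $n\to\infty$.
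\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{Remark}
Letting $n\to\infty$ in \eqref{eq:bound} and using Jensen's inequality, we obtain
$$Y_t\le\frac{C_1}{(T-t)^{p-1+1/\ell}}\,\E\bigg[\int_t^T\big(\eta_s+(T-s)^p(f^0_s)^+\big)^\ell ds\,\bigg|\,\F_t\bigg]^{1/\ell}.$$
Up to the value of the constant, this implies the a priori estimate of \cite{KP}, in which the power of $T-t$ is $p$. Powers arbitrarily close to $p-1+1/\ell$ were obtained in \cite{APS} under stronger hypotheses.
\end{Remark}

\section{Integrability of the jump component}\label{sect:example}

When $\ell<2$ and $\mu$ is infinite, condition \eqref{eq:printed} cannot be added to the conclusion of Theorem \ref{thm:main}, even for a driver which does not depend on $\psi$.

\begin{Example}
{\rm
Let $\cZ=(0,\infty)$, $\mu(dz)=z^{-5/2}dz$ and $\ell=5/4$. Let $\Gamma>0$ solve $d\Gamma_t=\Gamma_{t-}\int_\cZ z\,\tpi(dz,dt)$ with $\Gamma_0=1$. The constant $c=\int_\cZ((1+z)^\ell-1-\ell z)\mu(dz)$ is finite, and $e^{-ct}\Gamma_t^\ell$ is a non negative local martingale. Hence $\Gamma$ is a martingale in $\bS^\ell(0,T)$. Take
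$$\eta=1+\Gamma,\qquad f(t,y,\psi)=-(y^+)^2/\eta_t,\qquad\xi=+\infty.$$
Assumptions \textbf{(A)} hold with $p=q=2$ and $\vth=0$. For each $\eps\ge0$, the process $V^\eps_t=\eta_t/(T+\eps-t)$ solves \eqref{eq:bsde} on $[0,T)$.

Let $(Y,\psi,M)$ have Properties 2--4, with $\E\sup_{[0,t]}|Y|<\infty$ for $t<T$. For $\eps>0$, the process $(V^\eps-Y)^+$ is dominated by an integrable random variable and tends to $0$ at $T$. Its expectation is non decreasing, by \eqref{eq:convex} with $\varphi(x)=x^+$, the monotonicity of $f$ and localization. So it vanishes, and $Y\ge V^0>0$. Conversely, for $t<b<T$, the drift of $(b-s)^2Y_s$ on $[t,b]$ is $2(b-s)Y_s-(b-s)^2Y_s^2/\eta_s\le\eta_s$. Therefore
$$(b-t)^2Y_t\le\E\Big[\int_t^b\eta_s\,ds\,\Big|\,\F_t\Big]=(b-t)\eta_t,$$
and letting $b\uparrow T$ gives $Y\le V^0$.

Thus $Y=V^0$, and consequently $\psi_t(z)=z\,\Gamma_{t-}/(T-t)$. Since $\int_0^\infty z^{\rho-5/2}dz=\infty$ for every $\rho$, condition \eqref{eq:printed} fails for every exponent.
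}
\end{Example}

\section*{Appendix}

\subsection*{The martingale estimate used in Lemma \ref{lem:key} and Proposition \ref{prop:limit}}

Recall that $1<r\le2$ and $\vth\in L^2_\mu\cap L^{r'}_\mu$. For $r=2$ the next lemma reduces to the It\^o isometry and the Cauchy--Schwarz inequality.

\begin{Lemma}\label{lem:mart}
Let $N$ be a local martingale on $[a,b]\subset[0,T]$ with $N_a=0$ and integrand $\psi$. Suppose that $W=[N]_b^{1/2}\in L^r(\Omega)$. Then:
\begin{enumerate}
\item[(i)] $\big\|\int_a^b|\psi_s|_\vth\,ds\big\|_r\le C_0(b-a)^{1/r'}\|W\|_r$, where $C_0$ depends only on $r$, $\vth$ and $T$;
\item[(ii)] $\E\big(\int_a^b\int_\cZ\psi^2d\pi\big)^{r/2}<\infty$;
\item[(iii)] $\E\int_a^b\int_\cZ|\psi|^rd\nu<\infty$ if $r=2$ or $\mu(\cZ)<\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The function $\Phi(w,x)=(w^2+x^2)^{r/2}-w^r$ is convex in $x$ and non increasing in $w\ge0$. The jump at time $s$ of the non decreasing process $[N]^{r/2}$ is $\Phi([N]_{s-}^{1/2},\Delta N_s)$. Let $\lambda$ be either $\pi$ or $\nu$, restricted to $\cZ\times(a,b]$, and put $Q=\int\Phi(W,\psi)\,d\lambda$. By \eqref{eq:jensen},
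$$\E Q\le\E\int\Phi\big([N]_{s-}^{1/2},\psi_s(z)\big)\lambda(dz,ds)\le\E\sum_{a<s\le b}\Phi\big([N]_{s-}^{1/2},\Delta N_s\big)\le\E W^r.$$
By concavity, $(1+v)^{r/2}-1\ge(2^{r/2}-1)v\ge v/3$ for $v\in[0,1]$. Hence $x^2\le3w^{2-r}\Phi(w,x)$ if $|x|\le w$, and $|x|^r\le3\Phi(|x|,x)\le3\Phi(w,x)$ if $|x|>w$. Split $\psi$ pathwise into $\phi_1=\psi\ind_{\{|\psi|\le W\}}$ and $\phi_2=\psi-\phi_1$. Then
$$\|\phi_1\|^r_{L^2(\lambda)}\le(3QW^{2-r})^{r/2}\le W^r+3Q,\qquad\|\phi_2\|^r_{L^r(\lambda)}\le3Q,$$
and so
\begin{equation}\label{eq:split}
\E\Big[\|\phi_1\|^r_{L^2(\lambda)}+\|\phi_2\|^r_{L^r(\lambda)}\Big]\le7\,\E W^r.
\end{equation}

For (i), take $\lambda=\nu$. H\"older's inequality gives
$$\int_a^b|\psi_s|_\vth\,ds\le(b-a)^{1/2}\|\vth\|_{L^2_\mu}\|\phi_1\|_{L^2(\lambda)}+(b-a)^{1/r'}\|\vth\|_{L^{r'}_\mu}\|\phi_2\|_{L^r(\lambda)},$$
and we conclude by \eqref{eq:split} and $(b-a)^{1/2}\le T^{1/2-1/r'}(b-a)^{1/r'}$. For (ii), take $\lambda=\pi$, which is a counting measure, so that $\|\phi_2\|_{L^2(\lambda)}\le\|\phi_2\|_{L^r(\lambda)}$. For (iii), take $\lambda=\nu$. Under either hypothesis $\|\phi_1\|_{L^r(\lambda)}$ is at most a constant times $\|\phi_1\|_{L^2(\lambda)}$.
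\end{proof}

\end{document}
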